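\documentclass[12pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A Simple Sublinear Time Approximation Scheme\\ for Metric Min-Sum Clustering via Soft Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karthik, Lee, Rabani, Schwiegelshohn, and Zhou recently proved that metric $k$-minsum
clustering of $n$ points can be $(1+\eps)$-approximated in time
$n^{1+o(1)}\cdot 2^{2^{O(k\log(k/\eps))}}$. We give a short, self-contained proof of their
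theorem, which also lowers the running time to $n^{1+o(1)}\cdot 2^{O(\eps^{-6}k\log^4 k)}$.

The idea is to aim at a near-optimal \emph{soft} clustering, in which a point belongs to each
cluster in proportion to a negative power of what it would pay there. Such a clustering is easy
to sample from, and it can be rebuilt from the samples in a single step, by one rule that applies
to all points.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Problem statement and motivation.}
Let $A$ be a set of $n$ points with a semi-metric $d$ (distinct points may be at distance $0$).
In $k$-minsum clustering we look for a partition $\mathcal{C}=\{C_1,\dots,C_k\}$ of $A$ that
minimizes
\[
\cost(\mathcal{C})=\sum_{i=1}^k\sum_{x,y\in C_i}d(x,y).
\]
We write $\OPT$ for the minimum.\footnote{Sums are over ordered pairs. We allow empty clusters;
they can be filled with singletons at no extra cost.} The input consists of $\Theta(n^2)$
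distances, so time nearly linear in $n$ is sublinear. Karthik et al.~\cite{KLRSZ26} gave the
first approximation scheme that achieves this for every fixed $k$. Their algorithm is randomized
and performs $n^{1+o(1)}\cdot 2^{2^{O(k\log(k/\eps))}}$ operations. Its analysis is long, and we
know of no other proof of the result.

\paragraph{Our results.}
We give a simpler proof of their main theorem~\cite[Theorem~1]{KLRSZ26}, in a stronger form.
An arithmetic operation, a distance query, and a random draw each count as one operation.

\begin{theorem}\label{thm:main}
Fix $\delta\in(0,1)$. There is a randomized algorithm that, given $(A,d)$, $k$, and
$\eps\in(0,1]$, performs
\[
n^{1+o(1)}\cdot 2^{O(\eps^{-6}k\log^4k)}
\]
operations and, with probability at least $1-\delta$, returns a $k$-clustering of cost at most
$(1+\eps)\OPT$. The $o(1)$ term does not depend on $k$ or $\eps$.
\end{theorem}

Since $\eps^{-6}k\log^4k=2^{O(\log(k/\eps))}$, this implies the earlier bound and removes one
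exponential from it. The proof relies on no outside results other than the inequalities of
Markov, Chernoff, and Hoeffding. We do not revisit the conditional lower bounds
of~\cite{KLRSZ26}. One of them rules out time $2^{o(k/\eps)}\cdot 2^{o(n)}$ under Gap-ETH, which
indicates that the dependence on $k$ above is close to the best possible.

\paragraph{Technical contribution.}
Call the total distance from a point to the members of a cluster the \emph{price} of that cluster
for the point. In an optimal clustering every point lies in its cheapest cluster. It is tempting
to estimate the prices by sampling and send each point where the estimate is lowest. This fails:
many points may be nearly tied, a tiny error moves all of them at once, and the objective is
quadratic.

The algorithm of~\cite{KLRSZ26} therefore works in several steps. It first finds approximate
centers. It then sorts the points into types, guesses how many points of each type each cluster
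receives, and places the far points by a minimum cost flow, which is justified by a delicate
charging argument. Finally it groups neighboring clusters, and splits each group with an
approximation scheme for metric MAX $k$-CUT, itself obtained by a reduction to dense constraint
satisfaction.

We keep the tempting algorithm and change the solution that it aims for. For
$p\approx\eps^{-1}\ln k$, there is a near-optimal soft clustering in which the membership of a
point in a cluster is proportional to $(\text{price})^{-p}$ (Lemma~\ref{lem:soft}). This fact
is used twice.
\begin{itemize}
\item \emph{Assignment.} Prices known up to a factor $1\pm O(\eps/p)$ determine all memberships
up to a factor $1\pm O(\eps)$. So we assign the points independently according to the estimated
memberships, and compare the two costs pair by pair.
\item \emph{Sampling.} Changing the prices by constant factors changes memberships by a factor
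$2^{O(p)}$. It follows that a soft cluster cannot hide among the points of larger clusters: once
we have centers for those, an explicit distribution dominates it pointwise, up to a factor
$2^{O(p)}\log n$.
\end{itemize}
There is no distinction between far and close points, no cardinality constraint, and no
subroutine for flows, $k$-median, or MAX $k$-CUT.

\paragraph{Related work.}
Before~\cite{KLRSZ26}, Indyk~\cite{Ind99b} obtained a sublinear time approximation scheme for
$k=2$. Fernandez de la Vega et al.~\cite{FKKR03} handled every fixed $k$ in time
$n^{3k}\cdot2^{O(\eps^{-k^2})}$, and Czumaj and Sohler~\cite{CS07} obtained a
$(4+\eps)$-approximation in sublinear time. Dallal and Krauthgamer~\cite{DK26} recently
constructed coresets for the problem in doubling metrics.

Several of our ingredients are borrowed. The soft objective is, up to its exponent and a linear
term, the fuzzy clustering objective of Roubens~\cite{Rou78}. The power law for optimal
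memberships is classical in fuzzy clustering~\cite{Bez81}, and the convexity bound that relates
soft and hard costs appears, for $k$-means, in~\cite{AK12}. Bl\"omer et al.~\cite{BBB15}
approximate fuzzy $k$-means by passing to hard clusters; we go in the opposite direction.
Smoothing is also familiar from mean-field approximations of dense models~\cite{JKM18} and from
equilibrium computation~\cite{DGHS23}.

Estimating prices from a guessed sample goes back to Arora et al.~\cite{AKK95} and Fernandez de
la Vega~\cite{Fer96}. Measuring distances relative to a center is standard for
coresets~\cite{FL11}. Finding clusters from largest to smallest, by looking far from the centers
already found, is the strategy of~\cite{FKKR03,KSS04,KLRSZ26}; our distribution is a variant of
the repeated halving of Kumar et al.~\cite{KSS04}. The cost estimator is that of
Indyk~\cite{Ind99a} and Barhum et al.~\cite{BGS07}, and we include its short proof. Our
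contribution is the use of the fuzzy optimum as the target for the hard problem, together with
Theorems~\ref{thm:sample} and~\ref{thm:assign}, which exploit it.

\section{The Approximation Scheme}\label{sec:PTAS}

\subsection{Preliminaries}\label{sec:prelim}

Assume $2\le k<n$, as the problem is trivial otherwise. We take $\eps\le 1/22$ and prove the
ratio $e^{11\eps}\le1+22\eps$. Dividing $\eps$ by $22$ then gives Theorem~\ref{thm:main}. Put
\[
p=1+\left\lceil\frac{\ln k}{\eps}\right\rceil,\qquad
\gamma=\frac{\eps}{32p},\qquad
s=\left\lceil\frac{32}{\gamma^{2}}\ln\frac{4k\cdot64^{2p}}{\eps}\right\rceil=O(\eps^{-2}p^3).
\]
Each of $k$, $\eps^{-1}$, $\gamma^{-1}$, and $s$ is at most $2^{O(p)}$.

\paragraph{Scaling.}
Following Gonzalez~\cite{Gon85}, choose $k+1$ points in $O(nk)$ time, each as far as possible
from the set of its predecessors. Let $r$ be the distance from the last point to that set. Every
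point of $A$ is within $r$ of one of the first $k$, which gives a clustering of cost at most
$2rn^2$. If $r=0$ we are done. Otherwise, the $k+1$ points are at pairwise distance at least $r$
and two of them share an optimal cluster, so $2r\le\OPT\le 2rn^2$.

Replace $d$ by the semi-metric $\min\{d,4rn^2\}$. This affects only clusterings that cost at least
$4\OPT$ both before and after the change, so it is harmless. Then rescale so that $r=n/\eps$. We
may thus assume that
\begin{equation}\label{eq:scale}
2n\le\eps\OPT\qquad\text{and}\qquad d(x,y)\le 4n^3/\eps\quad\text{for all }x,y\in A.
\end{equation}

\paragraph{Soft clusters.}
Given functions $z_1,\dots,z_k:A\to[0,1]$, define the \emph{price} and the \emph{share} of cluster
$i$ at a point $x$ by
\[
w_i(x)=1+\sum_{y\in A}z_i(y)\,d(x,y),\qquad\qquad
\pi_i(x)=\frac{w_i(x)^{-p}}{\sum_{j=1}^k w_j(x)^{-p}}.
\]
The term $1$ serves only to keep prices away from zero.

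\begin{lemma}\label{lem:soft}
There exist $z_1,\dots,z_k:A\to[0,1]$ such that
\begin{gather}
\sum_{i=1}^k\sum_{x,y\in A}z_i(x)z_i(y)\,d(x,y)\le e^{\eps}\OPT,\label{eq:softcost}\\
e^{-\eps}\pi_i(x)\le z_i(x)\le\pi_i(x)\qquad\text{for all $i$ and $x$.}\label{eq:fixed}
\end{gather}
\end{lemma}

\begin{proof}
Let $q=p/(p-1)$. Give each point $x$ a probability vector $u(x)=(u_1(x),\dots,u_k(x))$, and set
$z_i(x)=u_i(x)^q$. By compactness we can choose these vectors to minimize
\[
F=\sum_{i=1}^k\sum_{x,y\in A}z_i(x)z_i(y)\,d(x,y)+2\sum_{i=1}^k\sum_{x\in A}z_i(x).
\]
The indicator vectors of an optimal clustering give $F=\OPT+2n\le(1+\eps)\OPT$. This
proves~\eqref{eq:softcost}.

Now fix $x$. Since $d(x,x)=0$, the prices $w_i(x)$ do not depend on $u(x)$, and $F$ equals
$2\sum_i u_i(x)^q\,w_i(x)$ plus terms that do not involve $u(x)$. This is a strictly convex
function of $u(x)$. Its partial derivatives $2q\,u_i(x)^{1/(p-1)}w_i(x)$ are all equal when
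$u_i(x)$ is proportional to $w_i(x)^{-(p-1)}$, so that is its unique minimizer among probability
vectors. Hence $z_i(x)$ is proportional to $w_i(x)^{-p}$, that is,
$z_i(x)=\pi_i(x)\sum_j u_j(x)^q$. By convexity,
$1\ge\sum_j u_j(x)^q\ge k^{1-q}=k^{-1/(p-1)}\ge e^{-\eps}$, which proves~\eqref{eq:fixed}.
\end{proof}

Fix these functions for the rest of the paper. They are used only in the analysis. Let
$n_i=\sum_x z_i(x)>0$ be the \emph{size} of cluster $i$, let $\mu_i=z_i/n_i$ be the corresponding
distribution on $A$, and number the clusters so that $n_1\ge\dots\ge n_k$. Summing
$|d(x,v)-d(y,v)|\le d(x,y)\le d(x,v)+d(y,v)$ over $v\in A$ with weights $z_i(v)$ gives
\begin{equation}\label{eq:triangle}
|w_i(x)-w_i(y)|\le n_i\,d(x,y)\le w_i(x)+w_i(y).
\end{equation}

\begin{definition}
A point $c\in A$ is a \emph{center} of cluster $i$ if $w_i(c)\le 3w_i(x)$ for all $x\in A$.
\end{definition}

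By~\eqref{eq:triangle}, a center $c$ of cluster $i$ satisfies
\begin{equation}\label{eq:center}
n_i\,d(x,c)\le4w_i(x)\qquad\text{for all }x\in A.
\end{equation}

\begin{claim}\label{cl:center}
A point $c$ drawn from $\mu_i$ is a center of cluster $i$ with probability at least $1/2$.
\end{claim}

\begin{proof}
Let $x$ minimize $w_i$. Then $0\le w_i(c)-w_i(x)\le n_i\,d(x,c)$, and the right-hand side has
expectation $w_i(x)-1$. By Markov's inequality, $w_i(c)-w_i(x)>2w_i(x)$ has probability at most
$1/2$.
\end{proof}

We will guess sizes and prices from a short list. Let $W=5n^4/\eps$. By~\eqref{eq:scale}, all
prices lie in $[1,W]$. Thus $\pi_i(x)\ge W^{-p}/k$, and by~\eqref{eq:fixed} all sizes lie in
$[W^{-p-1},W]$. Let $G$ be the set of integer powers of $1+\gamma$ in $[W^{-p-1},2W]$. Then
$|G|\le2^{O(p)}\log n$, and for every size or price $a$ the set $G$ contains a \emph{correct
guess} for $a$, meaning a number in $[a,(1+\gamma)a]$.

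\subsection{Overview}\label{sec:overview}

The algorithm has three stages. The first two form a \emph{trial}, which produces one random
clustering. We run many independent trials, and the third stage chooses among their outputs. We
describe each stage in full, state its guarantee, and deduce Theorem~\ref{thm:main}. The three
guarantees are proved in the subsections that follow.

\paragraph{Stage 1: sampling the clusters.}
For a nonempty set $P\subseteq A$, define a distribution $\nu_P$ on $A$ as follows. Partition $A$
into cells by attaching every point to a nearest point of $P$. List each cell in order of
non-increasing distance from $P$, breaking all ties by index. Let $\rank(x)\ge1$ be the position
of $x$ in the list of its cell, and let $\nu_P(x)$ be proportional to $1/\rank(x)$.

A trial starts from a fixed, arbitrary point $c_0$. For $i=1,\dots,k$ in turn, it draws $s+1$
points $c_i,y_{i,1},\dots,y_{i,s}$ independently from $\nu_{\{c_0,\dots,c_{i-1}\}}$.

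\begin{theorem}\label{thm:sample}
Let $L=2k^3\,17^p(1+\ln n)$. Suppose that $1\le|P|\le k$ and that $P$ contains a center of every
cluster $j<i$. Then $\nu_P(x)\ge\mu_i(x)/L$ for all $x\in A$.
\end{theorem}

\paragraph{Stage 2: assignment of points.}
For each $i$, the trial draws $\widehat n_i$ and $\widehat b_i$ independently and uniformly from
$G$, as guesses for $n_i$ and $w_i(c_i)$. For every point $x$ it computes a crude and a fine
estimate of the price,
\[
g_i(x)=\widehat b_i+\widehat n_i\,d(x,c_i),\qquad
h_i(x)=\widehat b_i+\frac{\widehat n_i}{s}\sum_{t=1}^s\bigl(d(x,y_{i,t})-d(c_i,y_{i,t})\bigr),
\]
and sets
\[
\widehat w_i(x)=\max\Bigl\{h_i(x),\frac{g_i(x)}{8}\Bigr\},\qquad
\widehat\pi_i(x)=\frac{\widehat w_i(x)^{-p}}{\sum_{j=1}^k\widehat w_j(x)^{-p}}.
\]
It then assigns the points independently, placing $x$ in cluster $i$ with probability
$\widehat\pi_i(x)$.

\begin{theorem}\label{thm:assign}
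For each $i$, fix a center $c_i$ of cluster $i$ and correct guesses $\widehat n_i,\widehat b_i$.
If the points $y_{i,t}$ are independent and $y_{i,t}$ has distribution $\mu_i$, then the resulting
clustering has expected cost at most $e^{6\eps}\OPT$.
\end{theorem}

\paragraph{Stage 3: selection.}
We estimate the cost of the output of every trial, and return a clustering with the smallest
estimate.

\begin{theorem}[cf.~\cite{Ind99a,BGS07}]\label{thm:cost}
For $\eta\in(0,1)$, the cost of a given clustering can be estimated within a factor $1\pm\eps$,
with failure probability at most $\eta$, in $O(\eps^{-2}n\log(2/\eta))$ operations.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a trial \emph{successful} if $c_i$ is a center of cluster $i$ for every $i\ge1$, all $2k$
guesses are correct, and the output costs at most $e^{7\eps}\OPT$.

Consider first an \emph{ideal} trial, which differs from a real one only in that it draws
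$c_i,y_{i,1},\dots,y_{i,s}$ from $\mu_i$. By Claim~\ref{cl:center}, it meets the first two
conditions with probability at least $2^{-k}|G|^{-2k}$. Given any such centers and guesses,
Theorem~\ref{thm:assign} and Markov's inequality show that it meets the third with probability at
least $1-e^{-\eps}\ge\eps/2$.

Now fix any successful sequence of random choices. Along this sequence,
Theorem~\ref{thm:sample} applies to each of the $k(s+1)$ draws of Stage~1, and the remaining
choices have the same conditional probabilities in both kinds of trial. The real probability of
the sequence is therefore at least $L^{-k(s+1)}$ times its ideal probability. Summing over these
sequences, a real trial succeeds with probability at least
\[
\sigma=\frac{\eps}{2}\cdot\bigl(2|G|^2L^{s+1}\bigr)^{-k}.
\]
Run $T=\lceil\sigma^{-1}\ln(2/\delta)\rceil$ trials, and apply Theorem~\ref{thm:cost} to each
output with $\eta=\delta/(2T)$. With probability at least $1-\delta$, some trial succeeds and all
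the estimates are accurate. The returned clustering then costs at most
$\frac{1+\eps}{1-\eps}\,e^{7\eps}\OPT\le e^{11\eps}\OPT$.

A trial takes $O(k^2s\,n\log n)$ operations, and its evaluation takes
$O(\eps^{-2}n\log(T/\delta))$. Both $L$ and $|G|$ are at most $2^{O(p)}\log n$, so the total is at
most $n\,(2^p\log n)^m$ for some $m=O(ks)$. Considering separately $\log n\le m^2$ and
$\log n>m^2$ gives
\[
(\log n)^m\le m^{2m}\cdot(\log n)^{\sqrt{\log n}}\le 2^{O(pm)}\cdot n^{o(1)}.
\]
Finally, $pm=O(\eps^{-2}kp^4)=O(\eps^{-6}k\log^4k)$.
\end{proof}

\subsection{Sampling the Clusters}\label{sec:sample}

The clusters $i,\dots,k$ have total size at most $kn_i$. We show that if cluster $i$ has a large
share at $x$, then every point ranked before $x$ uses up a noticeable part of this total. Hence
there are few such points.

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Fix $x$, and let $y$ be any point in the same cell with $\rank(y)\le\rank(x)$. We claim that
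\begin{equation}\label{eq:spread}
\sum_{\ell\ge i}\pi_\ell(y)\ge\frac{\pi_i(x)}{k\,17^p}.
\end{equation}
Choose $j$ with $\pi_j(y)\ge1/k$. If $j\ge i$, the claim is immediate. Otherwise $n_i\le n_j$, and
$P$ contains a center $c$ of cluster $j$. Since $x$ and $y$ have a common nearest point in $P$,
\[
d(x,y)\le d(x,P)+d(y,P)\le2d(y,P)\le 2d(y,c).
\]
So~\eqref{eq:center} gives $n_i\,d(x,y)\le n_j\,d(x,y)\le8w_j(y)$, and~\eqref{eq:triangle} yields
$w_i(y)\le w_i(x)+8w_j(y)$ and $w_j(x)\le9w_j(y)$. Therefore
\[
\left(\frac{\pi_j(y)}{\pi_i(y)}\right)^{1/p}=\frac{w_i(y)}{w_j(y)}
\le 9\,\frac{w_i(x)}{w_j(x)}+8
=9\left(\frac{\pi_j(x)}{\pi_i(x)}\right)^{1/p}+8\le\frac{17}{\pi_i(x)^{1/p}}.
\]
As $\pi_j(y)\ge1/k$, we get $\pi_i(y)\ge\pi_i(x)/(k\,17^p)$, which proves~\eqref{eq:spread}.

Sum~\eqref{eq:spread} over the $\rank(x)$ choices of $y$, and apply~\eqref{eq:fixed} on both
sides:
\[
\rank(x)\cdot\frac{z_i(x)}{k\,17^p}\le\sum_{\ell\ge i}\sum_{y\in A}\pi_\ell(y)
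\le e^{\eps}\sum_{\ell\ge i}n_\ell\le2kn_i.
\]
Thus $\mu_i(x)\le2k^2\,17^p/\rank(x)$. There are at most $k$ cells, so
$\sum_{y\in A}1/\rank(y)\le k(1+\ln n)$, and hence $1/\rank(x)\le k(1+\ln n)\,\nu_P(x)$. Together
these give $\mu_i(x)\le L\,\nu_P(x)$.
\end{proof}

\subsection{Assignment of Points}\label{sec:assign}

An estimated price is always within a constant factor of the true one, and it is almost always
very close to it.

\begin{lemma}\label{lem:estimate}
Under the assumptions of Theorem~\ref{thm:assign}, the following hold for every $i$ and $x$.
\begin{enumerate}
\item Always, $w_i(x)/8\le\widehat w_i(x)\le8w_i(x)$.
\item With probability at least $1-2e^{-s\gamma^2/32}$, we have
$|\widehat w_i(x)-w_i(x)|\le8\gamma\,w_i(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:triangle}, the definition of a center, and~\eqref{eq:center},
\begin{equation}\label{eq:crude}
w_i(x)\le w_i(c_i)+n_i\,d(x,c_i)\le7w_i(x).
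\end{equation}
The guesses are correct and $\gamma\le1/7$, so $w_i(x)\le g_i(x)\le8w_i(x)$. Put
$D_t=d(x,y_{i,t})-d(c_i,y_{i,t})$. Then $|D_t|\le d(x,c_i)$, so $h_i(x)\le g_i(x)$. Hence
$g_i(x)/8\le\widehat w_i(x)\le g_i(x)$, and the first assertion follows.

Let $X=w_i(c_i)+\frac1s\sum_t n_iD_t$, which is the value that $h_i(x)$ would have with exact
guesses. By~\eqref{eq:crude}, $|h_i(x)-X|\le7\gamma\,w_i(x)$. The variables $n_iD_t$ are
independent and have mean $w_i(x)-w_i(c_i)$, and by~\eqref{eq:center} they lie in
$[-4w_i(x),4w_i(x)]$. Hoeffding's inequality gives
\[
\Pr\bigl[\,|X-w_i(x)|>\gamma\,w_i(x)\,\bigr]\le2e^{-s\gamma^2/32}.
\]
Outside this event, $|h_i(x)-w_i(x)|\le8\gamma\,w_i(x)$. Since $g_i(x)/8\le w_i(x)$, taking the
maximum with $g_i(x)/8$ cannot increase the error.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:assign}]
Fix $i$ and two distinct points $x,x'$. By the second part of Lemma~\ref{lem:estimate}, the $2k$
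estimated prices at $x$ and $x'$ all have relative error at most $8\gamma$, except with
probability at most $4ke^{-s\gamma^2/32}\le\eps\cdot64^{-2p}$. When they do,
\[
\widehat\pi_i(x)\le\left(\frac{1+8\gamma}{1-8\gamma}\right)^p\pi_i(x)
\le e^{32\gamma p}\,\pi_i(x)=e^{\eps}\pi_i(x).
\]
In all cases, the first part of the lemma gives $\widehat\pi_i(x)\le64^p\,\pi_i(x)$. The same two
bounds hold at $x'$. So the probability that $x$ and $x'$ are both placed in cluster $i$ is
\[
\E\bigl[\widehat\pi_i(x)\widehat\pi_i(x')\bigr]\le(e^{2\eps}+\eps)\,\pi_i(x)\pi_i(x')
\le e^{5\eps}z_i(x)z_i(x'),
\]
where the last step uses~\eqref{eq:fixed}. Multiply by $d(x,x')$, sum over $i$, $x$, and $x'$, and
apply~\eqref{eq:softcost}.
\end{proof}

\subsection{Estimating the Cost of a Clustering}\label{sec:cost}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
Given $\mathcal{C}$, draw $x$ uniformly from $A$, draw $y$ uniformly from the cluster $C$ that
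contains $x$, and let $Z=n\,|C|\,d(x,y)$. Then $\E[Z]=\cost(\mathcal{C})$. For $x\ne y$, the
triangle inequality gives
\[
|C|\,d(x,y)\le\sum_{v\in C}\bigl(d(x,v)+d(y,v)\bigr)\le\cost(\mathcal{C}),
\]
so $0\le Z\le n\,\E[Z]$. By the multiplicative Chernoff bound, the average of $N$ independent
copies of $Z$ lies within a factor $1\pm\eps$ of $\cost(\mathcal{C})$, except with probability at
most $2e^{-\eps^2N/(3n)}$. Take $N=\lceil3\eps^{-2}n\ln(2/\eta)\rceil$.
\end{proof}

\end{document}
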